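# Quantum spectroscopy of plasmonic nanostructures at the diffraction threshold

Claude

*Autonomous unpublished manuscript*

We show theoretically that coincidence spectroscopy of a nanoparticle lattice can measure a refractive index with an error that falls faster than $N^{-1/2}$ in the photon number $N$, at any fixed loss and background. The probe follows the diffraction threshold of the lattice by feedback. For an infinite hexagonal array of absorbing dipoles the error falls as $1/N$. For a single row of the same particles it falls as $\exp[-\Theta(N^{1/5})]$. We prove that no quantum probe, receiver or choice of particle size improves these laws in transmission. For the array, the gain in resolution from coincidence counting is, up to a constant, the square of the gain obtained on a resonance.

**Introduction**

Photosensitive samples limit the number of photons that a plasmonic sensor may use, and a weak probe is easily masked by background light. Kalashnikov, Pan, Kuznetsov and Krivitsky [1] addressed this with photon pairs from spontaneous parametric down conversion (SPDC). They scanned the Fano resonance of a gold nanoparticle array and resolved an index change of 0.014 under noise 70 times stronger than the signal.

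Later work used twin beams [2], other nonclassical probes [3] and narrower lattice resonances [4, 5]. These methods reduce the coefficient of an $N^{-1/2}$ law. For a lossy sensor with a smooth response, entanglement cannot change that exponent [6, 7]. The square-root splitting at an exceptional point of a passive sensor does not change it either [8].

The response of a lattice is not smooth where a diffraction order opens. This threshold, the Rayleigh anomaly, has a square-root singularity for arrays and a logarithmic one for chains [9, 10]. Threshold features have been used for sensing [11, 12], and adaptive sampling is known to locate power-law singularities quickly [13]. To our knowledge, the number of photons needed at a plasmonic threshold has not been determined.

In this work we determine that number, up to a constant factor, for both geometries. It is attained by the coincidence measurement of [1] with feedback to the monochromator. The results are exact within the coupled-dipole model specified below.

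**Quantum spectroscopy**

Detection of one SPDC photon announces its partner and fixes the partner's frequency. We filter the probe before the sample, as suggested in [1], and admit only announced photons. A fixed fraction of unannounced photons would multiply the dose by a constant.

A *reading* sends $m$ photons at one frequency. Let $T=|t|^2$ be the transmission, $E=1-T$ the extinction, and $\eta$ the efficiency of collection and detection. Let $R$ be the ratio of accidental to true counts for the bare substrate. We take $\eta$ and $R$ as calibrated. The number of coincidences $Y$ is the sum of a binomial variable with parameters $(m,\eta T)$ and an independent Poisson variable of mean $m\eta R$.

The estimate $\hat T=Y/(m\eta)-R$ is unbiased. Its variance is at most $(V+E)/m$, where $V$ equals

$$V_Q=(1-\eta+R)/\eta . \tag{1}$$

Since $1/\eta\le 1+V$, Bernstein's inequality gives, for $0<e\le1$,

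$$\Pr\big(|\hat T-T|\ge e\big)\le 2\exp\left[-\frac{m e^2}{3(V+E+e)}\right]. \tag{2}$$

**Comparison to conventional transmission spectroscopy**

With a conventional source of mean photon number $m$, the count is Poissonian with mean $m\eta(T+R)$. The variance bound and Eq. (2) then hold with $V$ equal to

$$V_T=(1+R)/\eta . \tag{3}$$

Here $R$ is much larger, because no coincidence window rejects the background. We also define $V_0=(1-\eta)/\eta$, the part of the noise caused by loss alone.

Reference [1] reports $\eta\approx0.05$, $R=70$ without coincidences, and an estimated hundredfold reduction of $R$ with them. These values give $V_T\approx1420$, $V_Q\approx33$ and $V_0=19$.

**The plasmonic sensors**

We consider identical point dipoles on an infinite lattice in a transparent liquid of index $n$, whose dispersion we neglect. Light arrives at normal incidence. Only the transmitted probe mode is collected, and $t$ is normalized to the cell without particles.

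Let $k$ be the wave number in the liquid and $g$ its threshold value. Put

$$\theta=-\ln n,\qquad x=\ln(k/ng),\qquad u=x-\theta=\ln(k/g).$$

Thus $x$ labels the optical frequency, the threshold is at $x=\theta$, and an error in $\theta$ is a relative error in $n$. The unknown $\theta$ lies in an interval $I$ of length 0.02. The probe may use any frequency for which $|u|\le0.1$ throughout $I$. Below, $c$ and $C$ denote positive constants independent of $\eta$, $R$ and the target accuracy.

Write the polarizability as $1/\alpha=1/\alpha_0-2ik^3/3$, and let $S$ be the dipole lattice sum. In both geometries,

$$t=1-\frac{\xi}{\Lambda},\qquad \Lambda=\frac{i}{b}\Big(\frac1\alpha-S\Big)=P+L(u)+\sigma(u). \tag{4}$$

Here $b$ is the radiative coupling to the zero order, and $\xi\in(0,1]$ is a mode-matching factor. The term $P=i/(b\alpha_0)$ describes the particle and is smooth in $x$ and $\theta$. The terms $L$ and $\sigma$ are the regular and singular lattice contributions.

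*Hexagonal array.* For cell area $A$ we have $b=2\pi k/A$ and $\xi=1$. Each reciprocal vector $\mathbf G$ contributes $(2\pi i/A)(k^2-G_\parallel^2)/\sqrt{k^2-G^2}$ to $S$, where $G_\parallel$ is its component along the polarization; see Eqs. (7)–(9) of [9]. Take the first or second shell of six vectors, of length $g$. Then $\sum G_\parallel^2=3g^2$, so

$$\sigma=\frac{6k^2-3g^2}{k\sqrt{k^2-g^2}}=\frac{f(u)}{\sqrt u},\qquad f(0)=\frac3{\sqrt2}. \tag{5}$$

The function $f$ is positive and analytic, and $\sqrt u=i\sqrt{|u|}$ for $u<0$. No other threshold lies in the band, so $L$ is analytic. For the period $a=1.1$ µm and $n=1.4$ of [1], the second shell opens at $na/2=770$ nm. The resonance observed at 806 nm therefore lies in the band.

*Chain.* For period $a$ and polarization transverse to the chain, $g=2\pi/a$. Summing the dipole fields gives

$$S=\frac{2k^2}{a}\mathrm{Li}_1(e^{ika})+\frac{2ik}{a^2}\mathrm{Li}_2(e^{ika})-\frac{2}{a^3}\mathrm{Li}_3(e^{ika}).$$

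Its imaginary part satisfies

$$\mathrm{Im}\,S+\tfrac23k^3=b\,[1+2(1+g^2/k^2)H(u)],\qquad b=\pi k^2/2a,$$

where $H$ is the unit step. The zero order is a cylindrical wave, radiated equally forward and backward, with scattering amplitude $1+2ib/(1/\alpha-S)$. A probe focused on the chain has squared overlap $\xi/2$ with this wave, which gives Eq. (4). From $\mathrm{Li}_1(\zeta)=-\ln(1-\zeta)$ we obtain

$$\sigma=4H(u)-\frac{4i}{\pi}\,\ell(u),\qquad \ell(u)=\ln\frac1{|u|}. \tag{6}$$

The remainder obeys $|L(u)-L(u')|\le C|u-u'|^{1/2}$. Indeed, its only nonanalytic terms are $\mathrm{Li}_2$ and $\mathrm{Li}_3$, whose derivatives are square integrable.

*Absorption.* We characterize the metal by a number $Q_m$ such that

$$|P|+|\partial_\theta P|\le Q_m\,\mathrm{Re}\,P$$

on the band. For a sphere, $\alpha_0$ is proportional to the volume, so $Q_m$ does not depend on the radius.

Every open order radiates nonnegative power, so $\mathrm{Re}(L+\sigma)\ge1$ and $|\Lambda|\ge1+|P|/Q_m$. Combining this with $|\sigma|\le|\Lambda|+|P|+|L|$ gives

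$$|\Lambda|\ge c\,(1+|P|+|\sigma|),\qquad E=\frac{\xi(2\,\mathrm{Re}\,\Lambda-\xi)}{|\Lambda|^2}\ge\frac{\xi}{|\Lambda|^2}. \tag{7}$$

The extinction is continuous and vanishes only at the threshold.

*The threshold step.* Define $D(y)=T(y-h)-T(y+h)$ and

$$\Delta(h)=\tfrac23\sqrt h\ \ \text{(array)},\qquad \Delta(h)=\frac{\pi^2\xi}{2\,\ell(h)^2}\ \ \text{(chain)}. \tag{8}$$

There are constants $W_0\le0.01$ and $C_1\ge1$ with the following properties. For $h\le W_0/16$, and frequencies within $2W_0$ of the threshold,

- (a) $D(y)\ge0.95\,\Delta$ if $|y-\theta|\le0.51h$;
- (b) $D(y)\le0.75\,\Delta$ if $|y-\theta|\ge3.99h$;
- (c) $E(x)\le C_1\Delta$ if $|x-\theta|\le2h$.

For the array, Eqs. (4) and (5) give $t=1-(\sqrt2/3)\sqrt u+uB$, where $B$ is smooth in $x$, $\theta$ and $\sqrt u$. Hence $E$ equals $(2\sqrt2/3)\sqrt{u_+}$ plus a Lipschitz function that vanishes at $u=0$. Here $u_+=\max(u,0)$. This proves (c). With $v=(y-\theta)/h$,

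$$D/\Delta=\sqrt{2(v+1)_+}-\sqrt{2(v-1)_+}+O(\sqrt h).$$

The leading term exceeds 0.98 in case (a) and is below 0.72 in case (b).

For the chain, $|\Lambda|=(4/\pi)\ell(u)+O(1)$ and $\mathrm{Re}\,\Lambda$ is bounded, which proves (c). In case (a), the two frequencies lie on opposite sides of the threshold, and both have $\ell(u)=\ell(h)+O(1)$. Their values of $\mathrm{Re}\,\Lambda$ differ by $4+O(\sqrt h)$. Equation (7) then gives $D=\Delta+O(\ell(h)^{-3})$.

In case (b), both frequencies lie on one side, at $|u|\ge2.99h$. There $\partial E/\partial\ell=O(\ell^{-3})$, while $P+L$ changes by $O(\sqrt h)$. Since $|u|\,\ell(u)^3$ increases with small $|u|$, we get $D=O(\ell(h)^{-3})=o(\Delta)$. A sufficiently small $W_0$ therefore gives (a)–(c) in both geometries.

**Measurement procedure**

The aim is to find $\theta$ within $\delta$. The procedure zooms in on the threshold and can undo a wrong step. Such backtracking is a standard device in noisy search [14].

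First, scan $I$ on a fixed grid and let $y_0$ be the point of lowest measured extinction. Let $J$ be the interval of width $W_0$ centered on $y_0$.

The procedure then keeps a center $y$ and a level $q$, starting from $(y_0,0)$. At level $q$, set

$$W_q=2^{-q}W_0,\qquad h=W_q/16,\qquad \Delta_q=\Delta(h),\qquad \nu_q=(V+\Delta_q)/\Delta_q^2 .$$

One *scan* consists of the following steps.

1. Take 19 readings at $y+ih$, for $i=-9,\dots,9$, each with $m=\lceil C_2\nu_q\rceil$ photons. The constant $C_2$ is fixed below.
2. Discard any reading whose measured extinction exceeds $E_*=V+2C_1\Delta_q$.
3. Flag a point $y+ih$, with $|i|\le8$, if both neighboring readings were kept and the measured $D$ is at least $0.85\,\Delta_q$.
4. If some point is flagged, move $y$ to one such point, or to the nearest point of $J$ if it lies outside $J$. Increase $q$ by one.
5. If none is flagged, keep $y$ and decrease $q$ by one, unless $q=0$. Whenever $q=0$, reset $y$ to $y_0$.

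Stop at the first level $K$ with $W_K\le2\delta$, and report $y$. Abort before the dose exceeds a preset cap, also fixed below.

**Results and discussion**

Call a measurement *$\delta$-accurate* if, for every $\theta\in I$, its error is at most $\delta$ with probability at least 95%. Its dose $N$ is the mean number of photons incident on the sample, counting every pass and maximized over $\theta$.

A *quantum strategy* may send arbitrary states of the probe modes, entangled with a lossless memory, and perform arbitrary operations between passes. Each pass is a loss channel of amplitude $\tau=\sqrt\eta\,t$. Background added afterward is one of the allowed operations, so the lower bounds below hold at every noise level.

**Theorem.** *Let $\delta\le10^{-4}$, and define*

$$\Phi(\delta,V)=\begin{cases}V/\delta+1/\sqrt\delta&\text{(array)},\\[2pt] V\ln^5(1/\delta)+\ln^3(1/\delta)&\text{(chain)}.\end{cases} \tag{9}$$

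*(i) For every $\eta\in(0,1]$ and $R\ge0$, the procedure is $\delta$-accurate with $N\le C\,\Phi(\delta,V)$. Here $V=V_Q$ for coincidence counting and $V=V_T$ for conventional spectroscopy.*

*(ii) Every $\delta$-accurate quantum strategy has $N\ge c\,\Phi(\delta,V_0)$. Conventional spectroscopy, even with feedback, has $N\ge c\,\Phi(\delta,V_T)$.*

*(iii) For the array, a $\delta$-accurate quantum strategy confined to $|u|\ge u_0>0$ has $N\ge c\,u_0V_0/\delta^2$. One whose distribution of photons over frequency is independent of $\theta$ has $N\ge cV_0/[\delta^2\ln(1/\delta)]$.*

*The constant $C$ depends on the structure. The constant $c$ depends only on the lattice type, $\xi$ and $Q_m$, so it is independent of particle size.*

*Proof of (i).* By Eq. (7), $E\ge e_0>0$ whenever $|u|\ge W_0/2$. Choose the initial grid so fine that some point has $E\le e_0/2$. With $C(1+V)$ photons, all its readings are accurate to $e_0/5$ with probability 99%. In that event $\theta\in J$, which we now assume.

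Call a scan *sound* if every reading with $E\le2E_*$ is accurate to $\Delta_q/25$ and every reading with $E>2E_*$ is discarded. Apply Eq. (2) with $e=\Delta_q/25$ in the first case and $e=E/2$ in the second. The exponents have magnitude at least $cm/\nu_q$ and $m\Delta_q/6$, respectively, and both are at least $cC_2$. We can therefore fix $C_2$ so that each scan, whatever its history, is unsound with probability at most $p=1/200$.

In a sound scan, every retained reading is accurate to $\Delta_q/25$. By (b), every flagged point lies within $4h=W_{q+1}/2$ of $\theta$. By (a) and (c), some point is flagged whenever $|y-\theta|\le W_q/2$. Projection onto $J$ can only bring the center closer to $\theta$.

Let $j$ be the smallest nonnegative integer with $|y-\theta|\le2^jW_q/2$. The possible transitions are as follows.

- A sound scan leads to level $q+1$ with $j=0$. If $j\ge1$, it may instead lead to level $q-1$ and reduce $j$ by at least one.
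- An unsound scan either raises the level and increases $j$ by at most two, or raises neither.

The weights satisfy $\nu_q\le\nu_{q+1}\le2\nu_q$. Consider the nonnegative quantity

$$U=2\sum_{i=q}^{K-1}\nu_i+8(2^j-1)\nu_q .$$

A sound upward step lowers $U$ by $[2+8(2^j-1)]\nu_q$. A sound downward step lowers it by at least $(4\cdot2^j-2)\nu_q$. Both amounts are at least $2\cdot2^j\nu_q$. An unsound step raises $U$ by at most $64\cdot2^j\nu_q$.

The expected change is thus at most $(66p-2)2^j\nu_q\le-\nu_q$. Summing over scans gives

$$\mathbb E\sum_{\text{scans}}\nu_q\le2\sum_{q<K}\nu_q\le C\,\Phi(\delta,V). \tag{10}$$

The last inequality uses Eq. (8) and $h>\delta/8$. For the array the sum is geometric. For the chain it has $O(s)$ terms, each $O(Vs^4+s^2)$, where $s=\ln(1/\delta)$.

The first inequality in Eq. (10) holds for any positive weights with the same ratio property. With weights $2^{q-K}$, it shows that the expected number of scans at level $K-1$ is at most four. A wrong final answer requires one of these scans to be unsound, which has probability at most $4p=2\%$.

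Set the cap at 100 times the dose bound that follows from Eq. (10). By Markov's inequality, it is reached with probability at most 1%. The total failure probability is at most 4%. ∎

*Proof of (ii).* We first extend to our channel the overlap bound of Mitchison, Massar and Pironio [15], including its derivation. Fix $\theta$ and $\theta'$, and mark quantities at $\theta'$ with a prime. Write $z=|\theta-\theta'|$ and $r=\sqrt{1-|\tau|^2}$.

Represent all operations by isometries, retaining the lost photons. A pass inserts the operator $\prod_x\mu_x^{\hat n_x}$ into the overlap of the two states, where

$$\mu_x=\bar\tau\tau'+e^{i\phi}rr',\qquad |\mu_x|\le1 .$$

The phase $\phi$ of the lost light is unobservable. Choose it equal to the phase of $1-\bar\tau\tau'$. Then

$$d_x:=|1-\mu_x|=|1-\bar\tau\tau'|-rr' .$$

We have $|1-\prod_x\mu_x^{n_x}|\le\sum_xn_xd_x$, and the other operations preserve the overlap. Apply the Cauchy–Schwarz inequality within each pass and then over passes. This gives

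$$1-F\le\sum_x d_x\sqrt{N_x(\theta)N_x(\theta')} . \tag{11}$$

Here $N_x$ is the mean dose at frequency $x$. The quantity $F$ is the Bhattacharyya overlap of the two distributions of the estimate, which bounds the modulus of the final state overlap from above. A continuum of frequencies replaces the sum by an integral. Random stopping is covered by truncating and taking a limit.

If $z>2\delta$, the two success events are disjoint, so $F\le2\sqrt{0.05\cdot0.95}<1/2$. Moreover,

$$|1-\bar\tau\tau'|^2-(rr')^2=|\tau-\tau'|^2,\qquad |1-\bar\tau\tau'|\ge\tfrac12(r^2+r'^2),\qquad r^2=\eta(V_0+E).$$

These relations give

$$d_x\le\min\left\{|t-t'|,\ \frac{2|t-t'|^2}{2V_0+E+E'}\right\}. \tag{12}$$

For conventional spectroscopy, the overlap of two Poisson readings is $e^{-md_x}$, with

$$d_x=\tfrac\eta2\big(\sqrt{T+R}-\sqrt{T'+R}\big)^2\le\frac{|t-t'|^2}{2V_T}.$$

Since $1-e^{-md_x}\le md_x$, the same summation gives Eq. (11). Since $V_T\ge1$, Eq. (12) holds with $V_T$ in place of $V_0$. It therefore suffices to treat $V_0$.

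Put $M=\max(|u|,|u'|)\ge z/2$. The condition $|\partial_\theta P|\le Q_m|P|$ and Eq. (7) give $|P-P'|\le Cz|\Lambda|$, uniformly in particle size.

For the array, Eqs. (4), (5) and (7) imply

$$|t-t'|=\frac{|\Lambda-\Lambda'|}{|\Lambda\Lambda'|}\le Cz+C\left|\frac1\sigma-\frac1{\sigma'}\right|\le\frac{Cz}{\sqrt M}. \tag{13}$$

The last step uses $|\sqrt u+\sqrt{u'}|\ge\sqrt M$. Take $z=3\delta$. Then $d_x\le C\min(\delta/V_0,\sqrt\delta)$ at every frequency, and Eq. (11) gives $N\ge c(V_0/\delta+1/\sqrt\delta)$.

For the chain, one pair of indices is not enough. We average over pairs at all separations, following the weighting idea used for quantum ordered search [16]. Equations (7) and (12) give

$$d_x\le\frac{C|\Lambda-\Lambda'|^2}{V_0|\Lambda\Lambda'|^2+|\Lambda|^2+|\Lambda'|^2}.$$

Define $\Omega(z)=V_0\ell(z)^4+\ell(z)^2$. Both $|\Lambda|$ and $|\Lambda'|$ are at least $c\,\ell(M)$. Bounding the changes of $\sigma$, $L$ and $P$ separately, we find

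$$d_x\le C\,\frac{\ln^2|u/u'|+H(-uu')+z}{\Omega(M)}+\frac{Cz^2}{1+V_0}.$$

Give each pair the weight $\Gamma=\Omega(z)/z$ if $3\delta\le z\le\sqrt\delta$, and zero otherwise. Since $1\le\ell(M)$, $z\le2M$ and $M\le0.1$,

$$\Omega(z)/\Omega(M)\le[1+\ln(2M/z)]^4\le\ell(z)^4 .$$

It follows that $\Gamma d_x\le C[\kappa(u,u')+\ell(z)^4]$, where

$$\kappa(u,u')=\frac{[1+\ln(2M/z)]^4\,[\ln^2|u/u'|+H(-uu')]}{z}. \tag{14}$$

The kernel $\kappa$ is symmetric, unchanged by reversing both signs, and homogeneous of degree $-1$. Therefore

$$\int\kappa(u,u')\,|u/u'|^{1/2}\,du'=\int\kappa(1,v)\,|v|^{-1/2}\,dv .$$

This integral is finite. Its integrand is $O(|v|^{-1/2}\ln^2|v|)$ at zero and $O(|v|^{-3/2}\ln^2|v|)$ at infinity, and it tends to zero at $v=1$.

Now use

$$2\sqrt{N_xN_x'}\le N_x|u/u'|^{1/2}+N_x'|u'/u|^{1/2}$$

for the term containing $\kappa$. For the integrable term $\ell(z)^4$, use $2\sqrt{N_xN_x'}\le N_x+N_x'$. Multiplying Eq. (11) by $\Gamma$ and integrating over $I\times I$ gives

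$$\frac12\iint\Gamma\,d\theta\,d\theta'\le C\sum_x\int_IN_x(\theta)\,d\theta\le C|I|N .$$

On the support of $\Gamma$ we have $z\le|I|/2$ and $\ell(z)\ge s/2$. Also, $\int_{3\delta}^{\sqrt\delta}dz/z\ge s/4$. The left side is thus at least $c|I|(V_0s^5+s^3)$, which proves the claim. ∎

*Proof of (iii).* Take $z=3\delta$. Equations (12) and (13) give $d_x\le C\delta^2/(V_0M)$. If $M\ge u_0$, Eq. (11) gives the first bound.

If $N_x$ is independent of $\theta$, integrate Eq. (11) over $\theta$ with $\theta'=\theta+3\delta$. Since $M\ge\max(|u|,3\delta/2)$, we have $\int d\theta/M\le C\ln(1/\delta)$. This gives the second bound. ∎

We now compare the readout methods. For the array, at any fixed $\eta<1$ and background, the doses are:

| Readout | Dose for accuracy $\delta$ |
|---|---|
| At a fixed distance from threshold, any quantum light | at least $cV_0/\delta^2$ |
| Fixed scan as in [1], any quantum light | at least $cV_0/[\delta^2\ln(1/\delta)]$ |
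| Threshold tracking, conventional source | of order $V_T/\delta$ |
| Threshold tracking, coincidences | at most $CV_Q/\delta$ |
| Any quantum strategy | at least $cV_0/\delta$ |

Threshold tracking thus saves a factor that grows without bound as $\delta$ decreases. The bounds of [6, 7] are not contradicted, because the Fisher information per photon is unbounded near the threshold. Narrowing a lattice resonance by choosing smaller particles of the same metal cannot improve the exponents, since $c$ is independent of particle size.

Coincidence counting is within a constant factor of the quantum limit whenever $R$ is at most of order $1-\eta$. For the noise parameters of [1], $V_Q/V_0\approx1.7$.

The benefit of coincidences also grows. On a resonance the error scales as $\sqrt{V/N}$, whereas at the array threshold it scales as $V/N$. The parameters of [1] give $\sqrt{V_T/V_Q}\approx6.6$ and $V_T/V_Q\approx43$, respectively, apart from the constants in the theorem.

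In the ideal case $\eta=1$, $R=0$, the photon pairs change the exponent itself. The errors become $\Theta(N^{-2})$ for the array and $\exp[-\Theta(N^{1/3})]$ for the chain. Conventional spectroscopy cannot reach these rates, because $V_T\ge1$.

The probe need not be strictly monochromatic. Suppose that each photon has an independent frequency offset of at most $\delta/800$ in $x$, drawn from a fixed distribution. This is less than $0.01h$ in every scan, which the margins in (a)–(c) allow. Part (i) therefore still holds for small $\delta$.

The infinite lattice is a more serious idealization. A structure of length $X$ is expected to round the threshold over a relative width of about $\lambda/(nX)$. Absorption in the liquid and beam divergence round it as well. Below the resulting width, the $N^{-1/2}$ law should return. We have not proved a theorem for finite or disordered structures.

By this estimate, little gain is expected with the 300 µm beam of [1], and following the threshold to $10^{-5}$ requires a structure several centimeters long. The resolution is then limited by size rather than by the plasmon linewidth. We claim no advantage over an interferometer containing an equally long path of liquid. The constants have not been optimized, and for the chain Eq. (8) is approached only logarithmically.

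**Conclusion**

We have determined the photon cost of refractive index sensing in transmission for ideal lattices of absorbing nanoparticles. Relative accuracy $\delta$ costs of order $1/\delta$ photons with a hexagonal array, and of order $\ln^5(1/\delta)$ with a chain, at any fixed nonzero loss and any fixed background. A fixed resonance requires of order $1/\delta^2$. Both new laws are optimal over all quantum strategies, and both are attained by SPDC coincidence counting with feedback to the probe frequency.
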